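\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate{label={\normalfont(\roman*)}}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{introquestion}[introtheorem]{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{introproblem}[introtheorem]{Problem}
\newtheorem{introexample}[introtheorem]{Example}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbf N}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\E}{\mathbf E}
\newcommand{\A}{\mathcal A}
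\newcommand{\cC}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\I}{\mathcal I}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{How far a substitutive sequence is from being automatic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krawczyk and M\"ullner characterised the automatic sequences among the uniformly recurrent substitutive ones by an eigenvector condition on return words. We prove a quantitative and a measure-theoretic form of their theorem. The number of states needed to compute the first $N$ terms of such a sequence in base $k$ is bounded, or lies between $\log N$ and a power of $\log N$, or is at least a power of $N$. An explicit set of eigenvalues decides which case occurs.

Without any recurrence assumption, we show that a substitutive sequence whose orbit closure contains no infinite minimal $k$-automatic system has correlation $O(N/(\log N)^c)$ with every totally balanced $k$-automatic sequence. This is optimal up to the value of $c$. It follows that all joinings of its orbit closure with $k$-automatic systems are relatively independent over the rational Kronecker factors, and that $k$-automatic sequences approximate it no better than periodic ones.
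\end{abstract}

\maketitle

\section*{Introduction and statement of the results}

A fixed point of a substitution of non-constant length may still be automatic. Dekking \cite{Dek} gave a sufficient condition for this, and Allouche, Dekking and Queff\'elec \cite{ADQ} collected many examples. Krawczyk and M\"ullner \cite{KM} found a necessary and sufficient condition in the uniformly recurrent case, which we now recall.

Let $\varphi\colon\A\to\A^*$ be a primitive substitution with dominant eigenvalue $\lambda$ and a nonperiodic one-sided fixed point $x$. Let $X$ be the orbit closure of $x$ under the shift $T$, and let $\mathrm R_a$ be the finite set of return words to $a=x_0$. For $w\in\mathrm R_a$ the sequence $(|\varphi^n(w)|)_{n\geq0}$ satisfies a linear recurrence. We write $\Lambda$ for the set of all nonzero roots of the minimal polynomials of these sequences. It is a computable set of eigenvalues of the incidence matrix $M_\varphi$, and it contains $\lambda$.

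By the main theorem of \cite{KM}, the following are equivalent: $x$ is automatic; some nonperiodic coding of $x$ is automatic; $X$ is an automatic system; $X$ has an infinite automatic topological factor; $\Lambda=\{\lambda\}$. (The last condition is phrased there as saying that $(|\varphi^s(w)|)_{w\in\mathrm R_a}$ is a left eigenvector of the matrix of the return substitution, where $s$ is the size of its largest nilpotent Jordan block.) When $\Lambda\neq\{\lambda\}$, this excludes only exact descriptions of $x$ by a single automaton.

\begin{introproblem}\label{prob}
Suppose that a substitutive sequence is not automatic. How large must an automaton be to compute its first $N$ terms? Can an automatic sequence approximate it, or at least correlate with it? Which measurable factors can the two systems share?
\end{introproblem}

Fix $k\geq2$. Following Shallit \cite{Sh}, let $A_k(f,N)$ be the least number of states of a deterministic automaton that outputs $f(n)$ for all $n<N$. The input is any base-$k$ expansion of $n$, possibly padded with zeros, read from the least significant digit. Thus $f$ is $k$-automatic if and only if $A_k(f,N)$ is bounded. Following \cite{EK}, call $g\colon\N\to\CC$ \emph{totally balanced} if it has mean zero along every infinite arithmetic progression. The Thue--Morse and Rudin--Shapiro sequences with values $\pm1$ are examples. We say that, in base $k$, the substitution $\varphi$ is of
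\begin{itemize}
\item \emph{type I} if $\lambda$ and $k$ are multiplicatively dependent and $\Lambda=\{\lambda\}$;
\item \emph{type II} if $\lambda$ and $k$ are multiplicatively dependent and $\Lambda\setminus\{\lambda\}$ is a nonempty set of roots of unity;
\item \emph{type III} in all other cases.
\end{itemize}

\begin{introtheorem}\label{thm:main}
Let $\varphi$, $x$ and $X$ be as above. Let $F\colon X\to\CC$ be locally constant, and assume that $f(n)=F(T^nx)$ is nonperiodic. Let $g$ be a totally balanced $k$-automatic sequence. There are $c,C>0$ such that the following holds for $N\geq2$.
\begin{enumerate}
\item If $\varphi$ is of type I, then $A_k(f,N)$ is bounded.
\item If $\varphi$ is of type II, then
\[\log N\ll A_k(f,N)\ll(\log N)^C,\qquad \sup_{M\geq0}\Big|\sum_{n<N}f(n)g(M+n)\Big|\ll\frac N{(\log N)^c}.\]
\item If $\varphi$ is of type III, then
\[A_k(f,N)\gg N^c,\qquad \sup_{M\geq0}\Big|\sum_{n<N}f(n)g(M+n)\Big|\ll N^{1-c}.\]
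\end{enumerate}
The lower bounds for $A_k$ and the correlation bounds remain true, with the same constants, if $x$ is replaced by any point of $X$.
\end{introtheorem}

Part (i) is the sufficiency half of the criterion of \cite{KM}, and we take it from there. The lower bounds in (ii) and (iii) contain the necessity half, since they show that no point of an infinite subshift factor of $X$ is $k$-automatic. Every uniformly recurrent substitutive sequence is a coding of a fixed point of a primitive substitution \cite[Thm.~3]{D13}, so the theorem applies to all nonperiodic sequences of this kind.

\begin{introexample}
The fixed points of the substitutions
\[\varphi_1\colon a\mapsto abb,\ b\mapsto a,\qquad\qquad \varphi_2\colon a\mapsto abbbba,\ b\mapsto aa\]
are among the non-automatic examples in \cite{KM}. In both cases $a$ is a return word, and
\[|\varphi_1^n(a)|=\tfrac13\big(4\cdot2^n-(-1)^n\big),\qquad|\varphi_2^n(a)|=\tfrac13\big(4\cdot4^n-(-2)^n\big).\]
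Hence $\Lambda=\{2,-1\}$ and $\Lambda=\{4,-2\}$, respectively. The first $N$ terms of the first fixed point can be computed in base $2$ with $(\log N)^{O(1)}$ states. For the second one a power of $N$ is needed in every base.
\end{introexample}

Our second theorem assumes neither primitivity nor recurrence. For an invariant probability measure on a subshift $X$, let $\I_Q$ be the $\sigma$-algebra of $T^Q$-invariant sets. The \emph{rational Kronecker factor} is $\K_X=\bigvee_{Q\geq1}\I_Q$. The system has \emph{rational discrete spectrum} if $\K_X$ is the whole $\sigma$-algebra. A \emph{joining} of $X$ and $Y$ is a $T\times T$-invariant probability measure on $X\times Y$.

\begin{introtheorem}\label{thm:general}
Let $X$ be the orbit closure of an arbitrary substitutive sequence, and let $k\geq2$. There is a finite, possibly empty, union $Z$ of infinite minimal $k$-automatic subsystems of $X$ with the following properties.
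\begin{enumerate}
\item If $F\colon X\to\CC$ is locally constant and vanishes on $Z$, and $g$ is a totally balanced $k$-automatic sequence, then for some $c>0$
\[\sup_{x'\in X}\ \sup_{M\geq0}\Big|\sum_{n<N}F(T^nx')g(M+n)\Big|\ll\frac N{(\log N)^c}.\]
\item If $\rho$ is a joining of $X$ with a $k$-automatic system $Y$ and $\rho(Z\times Y)=0$, then
\[\int F\otimes G\,d\rho=\int\E(F\mid\K_X)\otimes\E(G\mid\K_Y)\,d\rho\]
for all $F$ and $G$ that are square integrable for the respective marginals.
\end{enumerate}
\end{introtheorem}

The logarithmic savings in Theorems \ref{thm:main} and \ref{thm:general} are optimal up to the value of $c$; see Example \ref{ex:log}. Theorem \ref{thm:general} allows us to replace the topological conditions of \cite{KM} by measurable ones.

\begin{introcorollary}\label{cor:measurable}
Let $x$ be a uniformly recurrent substitutive sequence, and let $\mu$ be the unique invariant measure on its orbit closure $X$. Assume that $(X,\mu)$ does not have rational discrete spectrum. The following conditions are equivalent:
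\begin{enumerate}
\item $x$ is $k$-automatic;
\item $(X,\mu)$ is measurably isomorphic to a $k$-automatic system;
\item $(X,\mu)$ and some $k$-automatic system have a common measurable factor which does not have rational discrete spectrum;
\item for every $\varepsilon>0$, some $k$-automatic sequence agrees with $x$ on a set of upper Banach density at least $1-\varepsilon$.
\end{enumerate}
\end{introcorollary}

The restriction on the factor in (iii) is needed. The system of $\varphi_2$ has the $2$-adic odometer as a factor \cite{KM}, and so does the Thue--Morse system.

Several earlier results separate sequences with multiplicatively independent growth rates. Durand \cite{D11} extended Cobham's theorem to substitutions, and Byszewski and Konieczny \cite{BK} proved a density version for automatic sequences. Kim \cite{Kim} obtained a power saving for correlations of digit sums in coprime bases, and Shallit \cite{Sh} proved a power lower bound for $A_k$ of the Fibonacci word. Our main concern, as in \cite{KM}, is the case where $\lambda$ is a power of $k$, so that growth rates give no information.

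The proofs study the positions of the words $\varphi^n(a)$ modulo a power of $k$ close to $\lambda^n$. We bound their Fourier transform by a product over return words, as Bufetov and Solomyak do in \cite{BS}, and we adapt the Erd\H os--Kahane counting argument used there. This is combined with a non-concentration estimate for blocks of automatic sequences. We also rely on the uniformity and decomposition theorems of Byszewski, Konieczny and M\"ullner \cite{BKM}. The method does not give the exact exponents.

\begin{introquestion}
In type III, does $\log A_k(f,N)/\log N$ converge, and what is the limit?
\end{introquestion}

\section{Examples and corollaries}

We write $d^*$ for upper Banach density.

\begin{corollary}\label{cor:approx}
Let $x$ be a substitutive sequence whose orbit closure $X$ contains no infinite minimal $k$-automatic system. Then
\[\sup_{y\ k\text{-automatic}}d^*\{n\mid x_n=y_n\}=\sup_{y\ \text{periodic}}d^*\{n\mid x_n=y_n\}.\]
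\end{corollary}

\begin{proof}
Periodic sequences are $k$-automatic, which gives one inequality. Let $y$ be $k$-automatic with orbit closure $Y$. Take intervals along which $d^*\{n\mid x_n=y_n\}$ is attained, and let $\rho$ be a limit point of the empirical measures of $(x,y)$ on these intervals. Then $\rho$ is a joining; let $\mu$ be its first marginal. Write $1_b$ for the indicator of the sequences starting with the letter $b$. Since $Z=\emptyset$, Theorem \ref{thm:general} gives
\begin{equation}\label{eq:approx}
d^*\{n\mid x_n=y_n\}=\sum_b\int\E(1_b\mid\K_X)\otimes\E(1_b\mid\K_Y)\,d\rho\leq\int\max_b\E(1_b\mid\K_X)\,d\mu.
\end{equation}
The last integral is the limit of $\int m_Q\,d\mu$ along $Q=j!$, where $m_Q=\max_b\E(1_b\mid\I_Q)$. By the ergodic theorem, for almost every $x'$ the number $Q^{-1}\sum_{r<Q}m_Q(T^rx')$ is the density of the set on which $x'$ agrees with a suitable $Q$-periodic sequence. Every prefix of $x'$ occurs in $x$, and there are finitely many $Q$-periodic sequences over the alphabet of $x$. So this number is at most the right-hand supremum in the statement, and so is its integral $\int m_Q\,d\mu$.
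\end{proof}

\begin{corollary}\label{cor:factor}
Let $\mu$ be an ergodic measure on a substitutive system $X$. Suppose that $(X,\mu)$ and a $k$-automatic system have a common measurable factor which does not have rational discrete spectrum. Then the support of $\mu$ is a minimal $k$-automatic system.
\end{corollary}

\begin{proof}
On the common factor there is a nonzero $F\in L^2$ whose ergodic averages under $T^Q$ tend to $0$ for every $Q$. Lift $F$ to both systems; then $\E(F\mid\K_X)=0$. The relatively independent joining $\rho$ over the common factor satisfies $\int F\otimes\overline F\,d\rho=\|F\|^2>0$. Theorem \ref{thm:general} forces $\mu(Z)>0$. By ergodicity, $\mu$ is carried by one of the minimal systems that form $Z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:measurable}]
Clearly (i) implies (ii) and (iv), and (ii) implies (iii). Suppose that (i) fails. Then $x$ is a nonperiodic coding of a fixed point of a primitive substitution of type II or III. By Theorem \ref{thm:main}, the system $X$ is not $k$-automatic, and so (iii) fails by Corollary \ref{cor:factor}. If (iv) held, the last integral in \eqref{eq:approx} would equal $1$. All functions $1_b$ and their shifts would then be $\K_X$-measurable, and $(X,\mu)$ would have rational discrete spectrum.
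\end{proof}

The next two examples insert zeros into the classical Golay--Rudin--Shapiro recursion. An infinite minimal $k$-automatic system has $\Z/k\Z$ as a topological factor \cite{Dek,MY}. Hence, in such a system, the distance between any two occurrences of a sufficiently long word is divisible by $k$.

\begin{example}\label{ex:log}
For a word $u$ over $\{0,1,-1\}$ put $U(u)=uu000uu$ and $U'(u)=u0u0u0u$. Starting from $A_0=B_0=1$, define
\[A_{n+1}=U(A_n)\,0\,U(B_n),\qquad B_{n+1}=U(A_n)\,0\,U(-B_n).\]
Define $A'_n,B'_n$ in the same way using $U'$. All four words have length $H-1$, where $H=2\cdot8^n$. The sequence $x=\lim A_n$ is substitutive and uniformly recurrent. The sequence $g=\lim A_n'$ is $2$-automatic, because the words $\pm A'_n0$ and $\pm B'_n0$ obey a recursion of constant length $8$.

Identify words with polynomials on $|z|=1$. At step $n$ the maps $U$ and $U'$ are multiplications by
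\[p_n=1+z^{H-1}+z^{2H+1}+z^{3H},\qquad p_n'=1+z^H+z^{2H}+z^{3H}.\]
By induction,
\[|A_n'|^2+|B_n'|^2=2^{n+1}\prod_{i<n}|p_i'|^2\leq2\cdot32^n,\qquad A_n\overline{A_n'}+B_n\overline{B_n'}=2^{n+1}\prod_{i<n}p_i\overline{p_i'}.\]
The first formula shows that $A'_n$ and $B'_n$ are uniformly $o(8^n)$, so $g$ is totally balanced. The coefficients of $p_i\overline{p_i'}$ dominate those of $z^{-1}+2+z$. Hence the constant term in the second formula is at least $2^{n+1}\binom{2n}n\gg8^n/\sqrt n$. This constant term is the sum of $x_ig(i)$ over $[0,H-1)\cup[4H,5H-1)$. Therefore
\[\Big|\sum_{i<N}x_ig(i)\Big|\gg\frac N{\sqrt{\log N}}\qquad\text{for infinitely many }N.\]
In particular $x$ is nonperiodic, by \eqref{eq:fourier} below. Its orbit closure is not $2$-automatic, since $A_nA_n$ occurs in $x$ and $|A_n|$ is odd. So $x$ comes from a primitive substitution of type II in base $2$. For this sequence the correlation bounds in Theorems \ref{thm:main}(ii) and \ref{thm:general}(i) fail for every $c>1/2$.
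\end{example}

\begin{example}
Theorem \ref{thm:general}(ii) cannot be strengthened to mutual singularity of the continuous spectra. Let $\omega=e^{2\pi i/3}$, and for $j=0,1,2$ define words by
\[P_{0,j}=1,\qquad P_{n+1,j}=P_{n,0}\,(\omega^jP_{n,1})\,0\,(\omega^{2j}P_{n,2}).\]
The sequence $x=\lim P_{n,0}$ is substitutive and uniformly recurrent. It is not automatic: in its coding $(|x_i|)_i$, which is Chacon's sequence, the prefix of length $L=|P_{n,0}|$ recurs at distances $L$ and $L+1$. On the unit circle, $\sum_j|P_{n,j}(z)|^2=3^{n+1}$. So the autocorrelation of $P_{n+1,0}$ at a fixed nonzero lag is bounded as $n\to\infty$. The spectral measure of the zeroth coordinate is thus a positive multiple of Lebesgue measure, as for the Rudin--Shapiro sequence.
\end{example}

\section{Proof of Theorem \ref{thm:main}}

\subsection*{Notation}
Sequences and subshifts are one-sided, and words are indexed from $0$. A sequence is \emph{substitutive} if it is a coding of $\lim\varphi^n(a_0)$, where $\varphi$ is nonerasing and $a_0$ is a proper prefix of $\varphi(a_0)$. It is $k$-\emph{automatic} if $\varphi$ can be chosen of constant length $k$. A substitutive or $k$-automatic \emph{system} is the orbit closure of such a sequence. We use the standard closure properties of automatic sequences and the finiteness of the \emph{kernel} $\{(g(k^in+r))_n\mid i\geq0,\ 0\leq r<k^i\}$; see \cite{AS}. Fixed points of primitive substitutions are \emph{linearly recurrent} \cite{DHS}: for some $C$, every factor of length $L$ occurs in every factor of length $CL$. In particular they have $O(L)$ factors of length $L$.

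We put $e(t)=e^{2\pi it}$ and write $\|t\|$ for the distance from $t$ to $\Z$. Throughout, $q$ is a power of $k$, $G_q=q^{-1}\Z/\Z$, and $\ord_q(r)$ is the additive order of $r$ modulo $q$. The letter $c$ denotes positive constants. Constants may depend on $\varphi$, $k$, $F$ and $g$, and estimates are proved for large values of the parameters.

We assume that $|F|,|g|\leq1$ and that $F$ depends on the first $\ell$ coordinates. For a factor $u$ of $x$ let $F(u)$ be the word with letters $F(u_{[i,i+\ell)})$, $0\leq i\leq|u|-\ell$, and put
\[S(u)=\sup_{M\geq0}\Big|\sum_iF(u)_i\,g(M+i)\Big|.\]
Then $S(uu')\leq S(u)+S(u')+\ell$. All our correlation bounds amount to bounds for $S(u)$.

\subsection*{Blocks of totally balanced sequences}
Let $g$ be totally balanced and $k$-automatic. So is every $g'$ in its kernel. There is $\beta\in(0,1/2]$ such that
\begin{equation}\label{eq:fourier}
\Big|\sum_{n\in I}g'(n)e(n\xi)\Big|\ll|I|^{1-\beta}
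\end{equation}
for all such $g'$, all $\xi\in\R$ and all intervals $I\subset\N$. For $I=[0,N)$ this follows from \cite[Thm.~A]{BKM}, which states that the Gowers norms of a totally balanced automatic sequence on $[0,N)$ are $O(N^{-c})$; see also \cite{EK}. The block of $g'$ on $[mk^j,(m+1)k^j)$ is determined by the $m$th letter of the underlying fixed point. It therefore also occurs with $m=O(1)$, which gives \eqref{eq:fourier} for these intervals. A general interval is a disjoint union of such intervals, at most $2k$ of each length.

A measure $\nu$ on $G_q$ of mass at most $1$ is \emph{spread}, with constants $C_0,\alpha>0$, if
\[\nu\{\xi\mid\|r\xi-\eta\|\leq1/H\}\leq C_0H^{-\alpha}\qquad\text{whenever }r\in\Z,\ \eta\in\R,\ 1\leq H\leq\ord_q(r).\]
Translates of a spread measure are spread. The uniform measure is spread with $C_0=3$ and $\alpha=1$. A $q$-\emph{block} of $g$ is a function $B\colon\Z/q\Z\to\CC$ given by $B(i)=g(mq+i)$, $0\leq i<q$, for some $m\geq0$. The number of $q$-blocks is bounded independently of $q$. Write $B(i)=\sum_{\xi\in G_q}\widehat B(\xi)e(i\xi)$.

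\begin{lemma}\label{lem:spread}
The measures $\nu_B(\xi)=|\widehat B(\xi)|^2$ are spread, with constants independent of $q$ and $B$.
\end{lemma}

\begin{proof}
The mass is at most $1$ by Parseval's identity. Let $E=\{\xi\mid\|r\xi-\eta\|\leq1/H\}$ and $L=\lfloor\sqrt H/2\rfloor$, where we may assume $H\geq16$. By Dirichlet's theorem there is $1\leq b\leq L$ with $\|br/q\|\leq1/L$. Since $b<\ord_q(r)$, the integer $d=q\|br/q\|$ satisfies $1\leq d\leq q/L$. For one of $\eta'=\pm b\eta$ we have $\|d\xi-\eta'\|\leq1/(4L)$ on $E$.

For functions on a finite cyclic group, let $\Gamma_{B',B''}(t)$ be the mean of $B'(n+t)\overline{B''(n)}$ over $n$. Then $\Gamma_{B,B}(t)=\sum_\xi\nu_B(\xi)e(t\xi)$, and so
\begin{equation}\label{eq:fejer}
\nu_B(E)\leq2\sum_\xi\nu_B(\xi)\Big|\frac1L\sum_{h<L}e(h(d\xi-\eta'))\Big|^2\leq\frac4L\sum_{0\leq h<L}|\Gamma_{B,B}(hd)|.
\end{equation}
Choose $i$ with $k^i\leq d<k^{i+1}$ and put $q'=q/k^i\geq L$. Each function $n\mapsto B(k^in+j)$, $0\leq j<k^i$, on $\Z/q'\Z$ is the block on $[mq',(m+1)q')$ of an element of the kernel. So these functions form a set $\mathcal B$ of bounded size. Splitting into residue classes modulo $k^i$ gives
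\[|\Gamma_{B,B}(hd)|\leq\sum_{B',B''\in\mathcal B}\big(|\Gamma_{B',B''}(t_h)|+|\Gamma_{B',B''}(t_h+1)|\big),\qquad t_h=\lfloor hd/k^i\rfloor.\]
The integers $t_h$, $0\leq h<L$, are distinct and lie in $[0,kL)$.

On an interval $I\subset\Z$ of length $L$, the periodic function $B''$ consists of at most two segments of an element of the kernel. Parseval's identity and \eqref{eq:fourier} give
\[\sum_{t=0}^{kL}\Big|\sum_{n\in I}B'(n+t)\overline{B''(n)}\Big|^2\leq(k+1)L\cdot\sup_{\xi\in\R}\Big|\sum_{n\in I}B''(n)e(n\xi)\Big|^2\ll L^{3-2\beta}.\]
Averaging over the translates of $I$ and using the Cauchy--Schwarz inequality, we obtain $\sum_{t=0}^{kL}|\Gamma_{B',B''}(t)|\ll L^{1-\beta}$. Now \eqref{eq:fejer} yields $\nu_B(E)\ll L^{-\beta}\ll H^{-\beta/2}$.
\end{proof}

From now on we fix $C_0$ and $\alpha$ so that the uniform measures and all $\nu_B$ are spread.

\subsection*{Return words modulo powers of $k$}
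With Section \ref{sec:general} in mind, we work under the following hypothesis. It holds with $\cC=\A$ in the setting of Theorem \ref{thm:main}.
\begin{itemize}
\item[(H)] The substitution $\varphi$ is nonerasing, and the submatrix of $M_\varphi$ indexed by $\cC\subset\A$ is primitive with dominant eigenvalue $\lambda>1$. The images of letters outside $\cC$ contain no letter of $\cC$, and the submatrix indexed by $\A\setminus\cC$ has spectral radius less than $\lambda$.
\end{itemize}
Then $\lambda$ is a simple eigenvalue of $M_\varphi$, and all other eigenvalues have smaller modulus. The limit $v(u)=\lim|\varphi^i(u)|/\lambda^i$ is additive in $u$. It is positive on letters of $\cC$ and zero on the other letters.

A \emph{return word} to $a\in\cC$ is a word $w$ whose only $a$ is its first letter and such that $wa$ occurs in some $\varphi^m(a)$. Given $w$, we fix $m\geq1$ such that $wa$ occurs in $\varphi^m(b)$ for all $b\in\cC$. Put $r_i=|\varphi^i(w)|$. The minimal polynomial $P$ of $(r_i)$ divides the characteristic polynomial of $M_\varphi$, so it is monic with integer coefficients. It has $\lambda$ as a simple root.

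Call a nonzero root $\theta$ of $P$ an \emph{obstruction} if either $\theta\neq\lambda$, or $\theta=\lambda$ is an integer multiplicatively independent of $k$. In type II some return word has an obstruction that is a root of unity. In type III some return word has an obstruction that is not a root of unity. To see this, note that if $\lambda$ is irrational, then its other conjugates are such obstructions.

Fix $w$ with an obstruction $\theta$. Let $P_\theta=\sum_{l=0}^da_lt^l$ be the minimal polynomial of $\theta$, and let $D=\deg P$. Let $t$ act on sequences as the shift. Applying $P/P_\theta$ to $(r_i)$ gives a nonzero integer sequence $(s_i)$ annihilated by $P_\theta$. Thus
\begin{equation}\label{eq:s}
s_i=\Tr(\gamma\theta^i)\quad\text{for some nonzero }\gamma\in\Q(\theta),
\end{equation}
and $s_i$ is an integer combination of $r_i,\dots,r_{i+D}$ with coefficients independent of $i$.

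\begin{lemma}\label{lem:EK}
For every $c_0>0$ there is $c>0$ such that, for all $q\geq\lambda^n$ and all spread measures $\nu$ on $G_q$,
\[\sum_\xi\nu(\xi)\exp\Big(-c_0\sum_{i=n}^{2n-m}\|r_i\xi\|^2\Big)\ll\delta_n:=\begin{cases}n^{-c}&\text{if $\theta$ is a root of unity},\\e^{-cn}&\text{otherwise}.\end{cases}\]
\end{lemma}

\begin{proof}
Put $K=\lfloor n/2\rfloor$. For $0\leq i\leq K$ let $z_i(\xi)\in[-\frac12,\frac12)$ be congruent to $s_{n+i}\xi$ modulo $1$. For large $n$ we have $\sum_iz_i(\xi)^2\ll\sum_{i=n}^{2n-m}\|r_i\xi\|^2$. It suffices to bound
\[\Sigma=\sum_\xi\nu(\xi)\exp\Big(-c\sum_{i=0}^Kz_i(\xi)^2\Big).\]

Suppose that $\theta$ is a root of unity. By \eqref{eq:s} the sequence $(s_i)$ is periodic, so it takes a fixed value $s\neq0$ along an arithmetic progression. As $\ord_q(s)\geq q/|s|\geq n$, we get
\[\Sigma\leq\nu\{\xi\mid\|s\xi\|\leq n^{-1/4}\}+e^{-c\sqrt n}\ll n^{-\alpha/4}.\]

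Now suppose that $\theta$ is not a root of unity. Put $A=\sum_l|a_l|$. The numbers
\[E_i(\xi)=\sum_{l=0}^da_lz_{i+l}(\xi),\qquad0\leq i\leq K-d,\]
are integers of modulus at most $A$. We claim that, for some $c_1>0$, each level set of the map $E=(E_i)_i$ has $\nu$-measure $O(e^{-c_1n})$.

The claim implies the lemma. Choose $\kappa>0$ so small that the number of possible vectors $E$ with at most $\kappa K$ nonzero entries is $O(e^{c_1n/2})$. The corresponding points $\xi$ have total measure $O(e^{-c_1n/2})$. If $E_i(\xi)\neq0$, then $|z_{i+l}(\xi)|\geq1/A$ for some $l\leq d$. So all remaining points satisfy $\sum_iz_i(\xi)^2\geq\kappa K/((d+1)A^2)$, and they too contribute $O(e^{-cn})$ to $\Sigma$.

To prove the claim, we construct an integer $u$ of exponentially large order such that $u\xi$ is almost constant on each level set. Let $\sigma$ range over the complex embeddings of $\Q(\theta)$. By Kronecker's theorem, $|\sigma(\theta)|>1$ for some $\sigma$. Hence Minkowski's theorem gives a nonzero $\zeta\in\Z[\theta]$ with $|\sigma(\zeta)|<1$ whenever $|\sigma(\theta)|\leq1$. If $\theta=\lambda$, we take $\zeta=1$. Write $\zeta=R(\theta)$ with $R\in\Z[t]$. Put $J=\lfloor\varepsilon n\rfloor$ for a small constant $\varepsilon>0$, and set
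\[u_l=\Tr(\gamma\theta^{n+l}\zeta^J)=\sum_ib_{l,i}s_{n+i}\in\Z,\qquad\text{where }t^lR(t)^J=\sum_ib_{l,i}t^i.\]
For $l<d$ and small $\varepsilon$, only indices $i\leq K$ occur.

Suppose that $E(\xi)=E(\xi')$. The numbers $y_i=z_i(\xi)-z_i(\xi')\in[-1,1]$ satisfy the recurrence given by $P_\theta$, so $y_i=\sum_\sigma\tau_\sigma\sigma(\theta)^i$ for $0\leq i\leq K$, with $\tau_\sigma\in\CC$. Inverting a Vandermonde matrix at the first $d$ and at the last $d$ indices gives $|\tau_\sigma|\ll\min(1,|\sigma(\theta)|^{-K})$. Hence, for small $\varepsilon$ and $l<d$,
\begin{equation}\label{eq:close}
\|u_l(\xi-\xi')\|\leq\Big|\sum_ib_{l,i}y_i\Big|=\Big|\sum_\sigma\tau_\sigma\sigma(\theta)^l\sigma(\zeta)^J\Big|\ll e^{-cn}.
\end{equation}

It remains to find $l<d$ with $\ord_q(u_l)\gg e^{cn}$, for then the claim follows from \eqref{eq:close} and the definition of a spread measure. First let $\theta\neq\lambda$, and put $\Delta=\gcd(u_0,\dots,u_{d-1})$. Since $P_\theta$ is monic, $\Delta$ divides every $u_l$. So $\Delta^d$ divides
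\[\det(u_{l+l'})_{0\leq l,l'<d}=\operatorname{disc}(P_\theta)\,\Nm(\gamma)\Nm(\theta)^n\Nm(\zeta)^J\neq0.\]
All conjugates of $\theta$ are eigenvalues of $M_\varphi$ and $|\theta|<\lambda$, whence $|\Nm(\theta)|<\lambda^d$. For small $\varepsilon$ we obtain $\Delta\ll\lambda^ne^{-cn}$. Therefore $\prod_{l<d}\ord_q(u_l)\geq q/\gcd(q,\Delta)\gg e^{cn}$, and one of the $d$ factors is exponentially large.

Finally let $\theta=\lambda$, so that $u_0=\gamma\lambda^n$. Write $v_p$ for the $p$-adic valuation. The probability vectors $(v_p(k)\log p/\log k)_p$ and $(v_p(\lambda)\log p/\log\lambda)_p$ are different, so some prime $p$ satisfies $v_p(k)/\log k>v_p(\lambda)/\log\lambda$. Since $q\geq\lambda^n$, we get $v_p(q)-v_p(u_0)\geq cn-O(1)$, as required.
\end{proof}

\subsection*{Positions of tiles}
For $i\geq n$ the word $\varphi^i(b')=\varphi^n(\varphi^{i-n}(b'))$ is a concatenation of words $\varphi^n(b)$, which we call $n$-\emph{tiles}. Fix $n$ and $b\in\cC$. For $b'\in\cC$ let $\mathcal P_i(b')$ be the set of starting positions of the tiles in $\varphi^i(b')$ that come from the letter $b$. Put $\Phi_{i,b'}(\xi)=\sum_{p\in\mathcal P_i(b')}e(p\xi)$.

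\begin{lemma}\label{lem:tiles}
Assume (H) and that some return word has an obstruction. For $n'\geq2n$, $q\geq\lambda^n$ and every spread measure $\nu$ on $G_q$,
\[\sum_\xi\nu(\xi)|\Phi_{n',b'}(\xi)|\ll\delta_n\lambda^{n'-n}.\]
\end{lemma}

\begin{proof}
We use the return word estimate of \cite{BS}, and include its proof. Fix $\xi$ and put
\[m_i=\max_{b'\in\cC}\frac{|\Phi_{i,b'}(\xi)|}{v(b')\lambda^{i-n}}.\]
The number $\Phi_{i+j,b'}(\xi)$ is a sum of terms $\Phi_{i,b''}(\xi)$ with coefficients of modulus $1$, one for each occurrence of a letter $b''\in\cC$ in $\varphi^j(b')$. Since $v(\varphi^j(b'))=\lambda^jv(b')$, we get $m_{i+1}\leq m_i$. For $j=m$, an occurrence of $wa$ gives two terms with $b''=a$ whose coefficients have ratio $e(r_i\xi)$. As $|1+e(t)|\leq2-8\|t\|^2$, it follows that
\[m_{i+m}\leq m_i\exp(-c\|r_i\xi\|^2).\]
Iterate this along the residue class modulo $m$ that contributes most to $\sum_{i=n}^{2n-m}\|r_i\xi\|^2$. Since $m_n\ll1$, we obtain $m_{n'}\ll\exp(-\frac cm\sum_{i=n}^{2n-m}\|r_i\xi\|^2)$. Now apply Lemma \ref{lem:EK}.
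\end{proof}

Decreasing $c$ if necessary, we assume that $\delta_n\geq\lambda^{-n}$.

\begin{proposition}\label{prop:corr}
Under the assumptions of Lemma \ref{lem:tiles}, let $W=F(\varphi^n(b))$. For $n'\geq2n$ and $M\geq0$,
\[\sum_{p\in\mathcal P_{n'}(b')}\Big|\sum_iW_i\,g(M+p+i)\Big|\ll\delta_n^{1/3}\lambda^{n'}.\]
\end{proposition}

\begin{proof}
Write $\mathcal P=\mathcal P_{n'}(b')$ and $\Phi=\Phi_{n',b'}$. Let $q$ be the least power of $k$ with $q\geq\lambda^n\delta_n^{-1/3}$. For large $n$ we have $|W|\leq q$. The intervals $[M+p,M+p+|W|)$, $p\in\mathcal P$, are disjoint, and $O(\lambda^{n'}/q+1)$ of them contain a multiple of $q$. These contribute $O(\delta_n^{1/3}\lambda^{n'})$.

For every other $p$ the inner sum equals, for one of the boundedly many $q$-blocks $B$,
\[C_B(p)=\sum_iW_iB(M+p+i)=\sum_{\xi\in G_q}\widehat B(\xi)V(\xi)e(p\xi),\qquad V(\xi)=\sum_iW_ie((M+i)\xi).\]
Parseval's identity gives $\sum_\xi|V(\xi)|^2\ll q\lambda^n$. Expand $|C_B(p)|^2$ and sum over all $p\in\mathcal P$. Apply $2\alpha_1\alpha_2\leq\alpha_1^2+\alpha_2^2$ to $\alpha_1=|\widehat B(\xi)V(\xi')|$ and $\alpha_2=|\widehat B(\xi')V(\xi)|$. This gives
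\[\sum_{p\in\mathcal P}|C_B(p)|^2\leq\sum_{\xi'}|V(\xi')|^2\sum_\xi\nu_B(\xi)|\Phi(\xi-\xi')|\ll q\lambda^{n'}\delta_n,\]
by Lemma \ref{lem:spread} and by Lemma \ref{lem:tiles} applied to translates of $\nu_B$. Since $|\mathcal P|\ll\lambda^{n'-n}$, the Cauchy--Schwarz inequality yields
\[\sum_{p\in\mathcal P}|C_B(p)|\ll\lambda^{n'}(q\delta_n/\lambda^n)^{1/2}\ll\delta_n^{1/3}\lambda^{n'}.\qedhere\]
\end{proof}

\begin{proof}[Proof of the correlation bounds in Theorem \ref{thm:main}]
Here $\cC=\A$. The word $\varphi^{2n}(b')$ consists of $O(\lambda^n)$ tiles of level $n$, and each junction costs at most $\ell$. So Proposition \ref{prop:corr} gives $S(\varphi^{2n}(b'))\ll\delta_n^{1/3}\lambda^{2n}$ for every letter $b'$. Let $u$ be a factor of $x$ of length $N$, and put $n=\lfloor\log N/(4\log\lambda)\rfloor$. Apart from a prefix and a suffix of length $O(\sqrt N)$, the word $u$ is a concatenation of words $\varphi^{2n}(b')$. Thus $S(u)\ll\delta_n^{1/3}N+\sqrt N$, which is the claimed bound in both types. Nonperiodicity of $f$ was not used.
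\end{proof}

\subsection*{The number of states}
In type I the fixed point $x$ is $\lambda$-automatic by the extension of Dekking's criterion in \cite[Thm.~2.2]{KM} and its proof. Hence $f$ is $k$-automatic. It remains to estimate $A_k$ in types II and III.

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:main}]
Let $x'\in X$ and $f(i)=F(T^ix')$. By linear recurrence we may choose $n$ with $\lambda^{2n}\asymp N$ such that $\varphi^{2n}(a)$ occurs in $x'_{[0,N)}$. Let $q=k^j$ satisfy $\lambda^n\leq q<k\lambda^n$. Take $b=a$, and let $\mathcal R_i$ be the image of $\mathcal P_i(a)$ in $\Z/q\Z$. We first bound $|\mathcal R_{2n}|$ from below.

In type III, apply Lemma \ref{lem:tiles} to the uniform measure. Each residue class contains at most $q^{-1}\sum_\xi|\Phi_{2n,a}(\xi)|\ll\delta_n\lambda^n$ elements of $\mathcal P_{2n}(a)$. Since $|\mathcal P_{2n}(a)|\asymp\lambda^n$, we get $|\mathcal R_{2n}|\gg\delta_n^{-1}\gg N^c$.

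In type II, note that $\mathcal R_i\subset\mathcal R_{i+1}$ and that $\mathcal R_{i+m}$ contains a translate of $\mathcal R_i\cup(\mathcal R_i+r_i)$. Hence
\[|\mathcal R_{i+m}|\geq\min(|\mathcal R_i|+1,\ord_q(r_i)).\]
By \eqref{eq:s}, a fixed $s\neq0$ is an integer combination of $r_i,\dots,r_{i+D}$ for all $i$ in an arithmetic progression. For such $i$, one of these numbers has order at least $(q/|s|)^{1/(D+1)}\geq n$. The indices with $\ord_q(r_i)\geq n$ thus have bounded gaps, and $|\mathcal R_{2n}|\gg n\gg\log N$.

We now show that $A_k(f,N)\gg|\mathcal R_{2n}|$. Put $W=F(\varphi^n(a))$, so that $|W|\asymp q$, and let $L=\lfloor\varepsilon q\rfloor$ for a small constant $\varepsilon$. By the pigeonhole principle there are an integer $r$ and a set $\mathcal T\subset[0,L)$ of size $\gg\varepsilon|\mathcal R_{2n}|$ with the following property: for each $t\in\mathcal T$, the word $W$ occurs within the first $N$ terms of $f$ at a position congruent to $r-t$ modulo $q$.

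After changing $r$ by a multiple of $q$, we can find an interval $I\subset[0,|W|-L)$ with $r+I\subset[0,q)$ and $|I|\gg q$, where the constant does not depend on $\varepsilon$. For each $t\in\mathcal T$ there is then an integer $h_t\geq0$ such that
\[qh_t+r+i<N\quad\text{and}\quad f(qh_t+r+i)=W_{t+i}\qquad\text{for all }i\in I.\]
So, in an automaton computing the first $N$ terms of $f$, the state reached after reading the $j$ digits of $r+i$ determines the vector $(W_{t+i})_{t\in\mathcal T}$.

Choose $\varepsilon$ so small that, by linear recurrence, every factor of $f$ of length at most $L$ occurs in $W$ at a position in $I$. The sequence $f$ is uniformly recurrent and nonperiodic, so it is not eventually periodic. For each $t$ it therefore has a factor of length $t$ with two different right extensions. Thus for $t\in\mathcal T$ there are $i,i'\in I$ with $W_{[i,i+t)}=W_{[i',i'+t)}$ and $W_{i+t}\neq W_{i'+t}$. If we add the coordinates $t\in\mathcal T$ in increasing order, each one increases the number of distinct vectors. The automaton therefore has at least $|\mathcal T|$ states.
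\end{proof}

\begin{proof}[Proof of the upper bound in type II]
We may assume that $N=k^J$. For $q=k^j\leq N$, call the vectors $(f(qh+i))_{0\leq h<N/q}$, $0\leq i<q$, the \emph{columns} of level $j$. The columns of all levels are the states of an automaton computing the first $N$ terms of $f$. Reading a digit selects the entries with $h$ in the corresponding class modulo $k$, columns of level $J$ are left unchanged, and the output is the first entry. It suffices to show that each level has $(\log N)^{O(1)}$ columns.

In type II the number $\lambda$ is an integer, and $|\varphi^i(w)|=v(w)\lambda^i+O((i+1)^{|\A|})$ for $w\in\mathrm R_a$. Applying $P(t)/(t-\lambda)$ to this integer sequence shows that $v(w)$ is rational. Let $Q$ be a common denominator of the numbers $v(w)$. Choose $n$ such that $\lambda^n$ is a power of $k$ and $q\leq\lambda^n\ll q$.

Write $x=w_0w_1\cdots=\varphi^n(w_0)\varphi^n(w_1)\cdots$ with $w_u\in\mathrm R_a$. The image of a return word is a product of return words. Hence each prefix $w_0\cdots w_{u-1}$ has the form $\varphi^l(p_l)\cdots\varphi(p_1)p_0$, where each $p_i$ is a product of boundedly many return words. The word $\varphi^n(w_u)$ starts at position $\sum_i|\varphi^{n+i}(p_i)|$. If this position is less than $N$, then only indices $n+i=O(\log N)$ contribute. In that case it lies within distance $E=(\log N)^{O(1)}$ of $(q/Q)\Z$.

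Each word $x_{[qh,qh+q+\ell)}$ with $qh<N$ lies in a word $V=\varphi^n(w_u\cdots w_{u+C})$, where $C$ is a constant and $\varphi^n(w_u)$ covers position $qh$. There are $O(1)$ such words $V$, each of length $O(q)$. The offset in $V$ is $o+o'$, where $o$ is one of $O(1)$ integers of the form $\lfloor tq/Q\rfloor$, $t\in\N$, and $|o'|\leq E+1$. Here $V$, $o$ and $o'$ depend only on $h$. The column with index $i$ is therefore determined by the $O(1)$ words
\[V_{[o+i-E-1,\ o+i+E+1+\ell)},\]
padded with blanks outside $V$. Since $x$ has $O(L)$ factors of length $L$, each of these words takes $E^{O(1)}$ values as $i$ varies. This completes the proof of Theorem \ref{thm:main}.
\end{proof}

\section{Arbitrary substitutive systems and their joinings}\label{sec:general}

Let $X$ be the orbit closure of $\varrho(x)$, where $\varrho$ is a coding and $x=\lim\varphi^n(a_0)$. We assume that every letter occurs in $x$. Two letters belong to the same \emph{class} if each occurs in an iterate of the other. Replacing $\varphi$ by a power, we assume that the submatrix of $M_\varphi$ indexed by any class is primitive or is the $1\times1$ zero matrix. A letter $b$ is \emph{growing} if $|\varphi^n(b)|\to\infty$, and \emph{bounded} otherwise. We need three known facts.
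\begin{enumerate}[label=(\alph*)]
\item For every letter $b$ there are $d\in\N$ and $\Theta\geq1$ with $|\varphi^n(b)|\asymp n^d\Theta^n$ \cite[Sec.~4.7]{CN}. In particular $|\varphi^n(b)|\gg n$ if $b$ is growing.
\item There is $C$ such that every factor of $x$ consisting of bounded letters is a concatenation of at most $C$ words, each with a period at most $C$. This goes back to Pansiot; see \cite[Sec.~4.7]{CN}.
\item If the two-sided subshift of a nonerasing substitution is nonempty and minimal, then it is conjugate to the subshift of a primitive substitution \cite[Thm.~2.1]{MR}.
\end{enumerate}

For a growing letter $a$, let $X_a$ be the subshift of the sequences all of whose factors occur in the words $\varphi^i(a)$. We define $Z$ as the union of those systems $\varrho(X_a)$ that are infinite, minimal and $k$-automatic.

\begin{proof}[Proof of Theorem \ref{thm:general}(i)]
Define $S(u)$ for factors $u$ of $x$ using the function $F\circ\varrho$. If $\varrho(u)$ has a bounded period, then \eqref{eq:fourier} gives $S(u)\ll|u|^{1-\beta}$. By (b), the same estimate holds for factors consisting of bounded letters. For these, $S(u)\ll n^{-\beta/2}|u|+\sqrt n$ for every $n\geq1$.

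For any factor $u$ of $x$, cut $\varphi^n(u)$ into the tiles $\varphi^n(b)$ with $b$ growing and the maximal runs of the remaining tiles. The runs consist of bounded letters. By (a), there are $O(|\varphi^n(u)|/n+1)$ pieces. So the runs and all junctions together contribute
\begin{equation}\label{eq:runs}
O\big(n^{-\beta/2}|\varphi^n(u)|+\sqrt n\big)
\end{equation}
to $S(\varphi^n(u))$.

We claim that every growing letter $a$ satisfies
\begin{equation}\label{eq:claim}
S(\varphi^n(a))\ll n^{-c}|\varphi^n(a)|.
\end{equation}
This suffices. Given a factor of length $N$, choose $n\asymp\log N$ so that all $n$-tiles have length at most $\sqrt N$. After removing a prefix and a suffix of length at most $\sqrt N$, the factor has the form $\varphi^n(u)$. Then \eqref{eq:runs} and \eqref{eq:claim} give the bound $O(N(\log N)^{-c})$.

We prove \eqref{eq:claim} by induction on the classes. Let $\cC$ be the class of $a$, and let $\lambda$ be the spectral radius of its submatrix. Assume \eqref{eq:claim} for the growing letters outside $\cC$ that occur in iterates of $a$. For large $n'$ put $n=\lfloor\sqrt{n'}\rfloor$ and cut $\varphi^{n'}(a)$ into $n$-tiles. By the inductive hypothesis and \eqref{eq:runs}, only the tiles $\varphi^n(b)$ with $b\in\cC$ need attention.

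All letters of $\cC$ have the same growth $n^d\Theta^n$, and $\Theta\geq\lambda$. There are $O(\lambda^{n'-n})$ tiles in question, so they occupy a proportion
\[O\big((\lambda/\Theta)^{n'-n}(n/n')^d\big)\]
of $\varphi^{n'}(a)$. This is $O(1/n)$ unless $d=0$ and $\Theta=\lambda$. So assume that $|\varphi^i(a)|\asymp\lambda^i$. Then $\lambda>1$. Every other class occurring in the iterates of $a$ has spectral radius less than $\lambda$, since otherwise $|\varphi^i(a)|\gg i\lambda^i$. Thus (H) holds for the restriction of $\varphi$ to the letters occurring in these iterates. If some return word to $a$ has an obstruction, Proposition \ref{prop:corr} bounds the contribution of the remaining tiles, and \eqref{eq:claim} follows.

Suppose that no return word $w$ to $a$ has an obstruction. Then $|\varphi^i(w)|=v(w)\lambda^i$ for $i\geq|\A|$, and so $|w|\leq v(w)\lambda^{|\A|}$. Deleting the letters outside $\cC$ turns $\varphi$ into a primitive substitution. Hence the number of letters of $\cC$ in $w$ is bounded, and so is $v(w)$. There are therefore only finitely many return words to $a$.

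Every high iterate of $a$ contains $a$ at least three times, so each $\varphi^i(a)$ occurs in a later iterate between two letters $a$. It follows that every sufficiently long factor of the words $\varphi^i(a)$ contains $a$. Applying $\varphi^j$, we see that for each $j$ every sufficiently long factor contains $\varphi^j(a)$. So $X_a$ is minimal, and all words $\varphi^j(a)$ belong to its language. Three cases remain.

If $\varrho(X_a)$ is finite, the words $\varrho(\varphi^j(a))$ have a bounded period and \eqref{eq:claim} holds. If $\varrho(X_a)$ is infinite and $k$-automatic, then $F$ vanishes on it and $S(\varphi^j(a))=0$. Otherwise we use (c): the system $X_a$ is the image, under a sliding block code, of the orbit closure of a fixed point of a primitive substitution. This fixed point is nonperiodic, and the substitution is not of type I, because $\varrho(X_a)$ is not $k$-automatic. The correlation bounds of Theorem \ref{thm:main} give $S(u)\ll|u|(\log|u|)^{-c}$ for $u=\varphi^j(a)$. As $|u|\asymp\lambda^j$, this is \eqref{eq:claim}.
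\end{proof}

To pass to joinings we use the following consequence of \cite{BKM}.

\begin{lemma}\label{lem:decomp}
Every $k$-automatic sequence $g\colon\N\to\CC$ is a sum $g_1+g_2$ of $k$-automatic sequences such that $g_2$ is totally balanced and $g_1$ has the following property. For each $\varepsilon>0$ there is $Q\geq1$ with $d^*\{n\mid g_1(n+h)\neq g_1(n)\}\leq\varepsilon$ for all positive multiples $h$ of $Q$.
\end{lemma}

\begin{proof}
By \cite[Thm.~C]{BKM} and the remark following it, $g=g_1+g_2$, where the Gowers norms of $g_2$ tend to zero and $g_1$ is a function of three sequences. The first is periodic. The other two are produced by synchronising automata in a base $\kappa$ that is a power of $k$, reading from the most and from the least significant digit, respectively. In particular $g_1$ and $g_2$ are $k$-automatic, and $g_2$ is totally balanced. It is enough to check the stated property for the two synchronising sequences.

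For the first of them, the value at $n\geq\kappa^j$ is determined by $n\bmod\kappa^j$ if the last $j$ digits of $n$ contain a synchronising word. So $Q=\kappa^j$ works for large $j$. For the second, the value at $n$ is determined by $\lfloor n/\kappa^j\rfloor$ if the expansion of this number contains a synchronising word. This holds outside a set of upper Banach density zero. For fixed $h$, the values at $n$ and $n+h$ thus differ on a set of upper Banach density at most $h/\kappa^j$. Since $j$ is arbitrary, this density is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(ii)]
The set $Z$ is closed and null for the first marginal. By density in $L^2$, we may assume that $F$ and $G$ are locally constant and that $F$ vanishes on $Z$. Let $y$ be a $k$-automatic sequence with orbit closure $Y$. Apply Lemma \ref{lem:decomp} to the $k$-automatic sequence $g(n)=G(T^ny)$. Fix $\varepsilon>0$, the corresponding $Q$, and a positive multiple $h$ of $Q$.

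For $(x',y')\in X\times Y$ and $N\geq1$, a long prefix of $y'$ occurs in $y$ at some position $M$. Hence
\[\frac1N\sum_{n<N}F(T^nx')\big(G(T^{n+h}y')-G(T^ny')\big)=\frac1N\sum_{n<N}F(T^nx')\big(g(M+n+h)-g(M+n)\big).\]
By part (i), the contribution of $g_2$ tends to zero uniformly as $N\to\infty$. The contribution of $g_1$ is at most $C\varepsilon+o(1)$, again uniformly, where $C=2\|F\|_\infty\|g_1\|_\infty$. Integrating and using the invariance of $\rho$, we get
\[\Big|\int F\otimes(G\circ T^h-G)\,d\rho\Big|\leq C\varepsilon.\]
Average over the multiples $h$ of $j!$, where $j\geq Q$. By the mean ergodic theorem, the same bound holds with $\E(G\mid\I_{j!})$ in place of $G\circ T^h$. Moreover, $\E(G\mid\I_{j!})$ is $T^{j!}$-invariant, so averaging under $(T\times T)^{j!}$ gives
\[\int F\otimes\E(G\mid\I_{j!})\,d\rho=\int\E(F\mid\I_{j!})\otimes\E(G\mid\I_{j!})\,d\rho.\]
Let $j\to\infty$, using martingale convergence, and then let $\varepsilon\to0$.
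\end{proof}

\end{document}
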